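# Generic regularity of solutions of matrix NLS systems and their discretisations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The square matrix NLS equation with cubic term $q\bar qq$, where the bar denotes entrywise complex conjugation, has integrable semi-discrete and fully discrete versions. Dimakis and Müller-Hoissen constructed finite-dimensional families of solutions of all three systems and argued that the focusing multi-solitons among them are generically regular. We extend the construction and the regularity statement to rapidly decreasing initial data of any size, without assumptions on eigenvalues or spectral singularities.

In the focusing case, for matrix size at least two, the singular initial data have codimension exactly 2, 3 and 4 in the continuous, semi-discrete and fully discrete system, respectively. In particular, generic $L^2$ data give global solutions of the focusing equation, although its conserved mass is indefinite and blow-up does occur. The defocusing equation, in contrast, blows up on an open set of Schwartz data.

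**Contents.** 1 Introduction · 2 The framework · 3 NLS systems · 4 Solutions of the matrix NLS systems · 5 Regularity in the focusing case · 6 Singular solutions · 7 Conclusions · Appendix A

## 1 Introduction

The matrix nonlinear Schrödinger (NLS) system has two natural reductions. Hermitian conjugation gives an equation that conserves the $L^2$ norm; see [2, 3, 4] for its scattering theory, exact solutions and global existence. Entrywise complex conjugation gives
$$iq_t+q_{xx}-2\epsilon\,q\bar qq=0,\qquad q(x,t)\in\mathbb C^{m\times m},\tag{1.1}$$
called focusing for $\epsilon=-1$ and defocusing for $\epsilon=1$. This second reduction carries over to the semi-discrete (Ablowitz–Ladik) and fully discrete matrix systems. However, the conserved mass $\int\operatorname{tr}(q\bar q)\,dx$ is the squared norm of the symmetric part of $q$ minus that of the skew part. It gives no a priori bound.

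Dimakis and Müller-Hoissen [1] obtained solutions of all three systems from constant matrices satisfying a Sylvester equation. By counting real equations, they argued that focusing multi-solitons are generically regular [1, section 6.3.5]. They left open which solutions are reached when the matrices are replaced by operators [1, remark 2.6]. We show that Hankel operators reach all Schwartz solutions of (1.1), with corresponding results on the lattice. We then prove generic regularity in this whole class, with the exact codimension of the exceptional set.

Hankel operator solutions of matrix NLS equations were studied in [5], following Pöppe. Marchenko equations for the matrix Ablowitz–Ladik lattice were derived in [6], assuming simple poles off the unit circle. Singular solutions for non-compact real forms are discussed in [7], and blow-up for the scalar defocusing lattice in [8]. The nonlocal NLS equation also has an indefinite mass and blows up [9]. Its small solutions and perturbed multi-solitons are treated in [10], where the singular points are described by two real equations. Small-data global existence for certain cubic systems without a coercive conserved quantity was proved in [11, 12]. We know of no earlier large-data result for (1.1) outside the invariant subspaces on which it is a Hermitian equation.

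Three ideas are borrowed. The cut-off that removes spectral assumptions is due to Zhou [13]. The quaternionic structure behind $\det(I+A\bar A)$ is classical [14]. The proof of lemma 5.3 is modelled on the completeness of squared eigenfunctions [15] and on unique continuation from half-lines [16].

Section 2 contains a transversality theorem for Hankel operators. Section 3 introduces the three systems, and section 4 solves their initial value problems. The main result, theorem 5.1, is stated in section 5. Section 6 establishes its sharpness and treats the defocusing equation. Standard facts about Jost solutions are collected in appendix A.

## 2 The framework

The variable $x$ ranges over $\mathbb R$ or $\mathbb Z$. We set $\eta=0$ in the first case and $\eta=1$ in the second, where integrals mean sums.

Let $\mathcal S$ be the real Fréchet space of $m\times m$ matrix Schwartz functions, respectively rapidly decreasing sequences. Let $\mathcal S_+$ consist of the functions that have this smoothness and decay on every right half-line. A map is $C^1$ if its directional derivatives exist and are jointly continuous.

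**Definition 2.1.** For a *Hankel datum* $F\in\mathcal S_+$, define a Hilbert–Schmidt operator on the $\mathbb C^m$-valued $L^2$ functions of $y\ge0$ by
$$(H_xf)(y)=\int_{z\ge0}F(x+y+z+\eta)f(z)\,dz .$$
Let $\bar H_x$ be the operator with the conjugate kernel, and put $\tau_F(x)=\det(I-\epsilon H_x\bar H_x)$. Where $\tau_F(x)\neq0$, set
$$b=(I-\epsilon H_x\bar H_x)^{-1}F(x+\cdot),\qquad Q_F(x)=b(0),\qquad P_F(x)=\epsilon(H_x\bar b)(0).\tag{2.1}$$

The function $\tau_F$ is real and tends to 1 as $x\to+\infty$. Hankel data carry no redundancy, in the following sense.

**Lemma 2.2.** *If $\tau_F$ has no zeros and $Q_{F'}=Q_F$ wherever $\tau_{F'}\neq0$, then $F'=F$.*

*Proof.* We have $Q_F(x)=F(x)+\epsilon(H_x\bar H_xb)(0)$ and $\|H_x\|\le\int_{y\ge x}|F|$. On the largest right half-line where $\tau_{F'}\ne0$, the resolvent identity therefore gives
$$|F-F'|(x)\le C(x)\int_{y\ge x}|F-F'|\,dy,$$
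with $C$ locally bounded and rapidly decreasing at $+\infty$. On $\mathbb R$, Gronwall's lemma gives $F=F'$ on this half-line. Hence $\tau_{F'}=\tau_F$ there, and the half-line has no endpoint.

On $\mathbb Z$ we obtain $F=F'$ for large $x$. Suppose that they agree to the right of $x$. Then they have the same $H_x$, and $v=b-b'$ has $v_0=0$. The components $j\geq1$ of (2.1) say that $(v_{j+1})_{j\ge0}$ lies in the kernel of $I-\epsilon H_{x+1}\bar H_{x+1}$. Thus $v=0$ and $F(x)=F'(x)$. $\square$

In the rest of this section $\epsilon=-1$. Write $H=H_x$ and $\langle f,g\rangle=\int f^{\top}g$, and consider the real-linear operator
$$T(f,g)=(\bar f-Hg,\ \bar g+Hf).$$
It is Fredholm of index zero, and its kernel is isomorphic to that of $I+H\bar H$. A pair $(f',g')$ annihilates its range, with respect to $\operatorname{Re}\langle\cdot,\cdot\rangle$, if and only if
$$\bar f'=-H^{\top}g',\qquad \bar g'=H^{\top}f'.\tag{2.2}$$
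Under a variation $\delta F$, the pairing of $(f',g')$ with $T(f,g)$ changes by
$$(\delta F|\Theta):=\operatorname{Re}\int\operatorname{tr}\big(\delta F(y)\Theta(y)\big)\,dy .$$
Here $\Theta$ vanishes to the left of $x+\eta$, and in terms of convolution on the half-line
$$\Theta(x+\eta+\cdot)=f*g'^{\top}-g*f'^{\top}.\tag{2.3}$$

**Lemma 2.3.** *The real dimension of $\ker T$ is a multiple of four. If $(f,g)\in\ker T$ and the solution $(f',g')$ of (2.2) are both non-zero, then $\Theta\neq0$.*

*Proof.* The maps $(f,g)\mapsto(if,-ig)$ and $(f,g)\mapsto(g,-f)$ preserve $\ker T$, anticommute, and square to $-1$. So $\ker T$ is a vector space over the quaternions.

Suppose that $\Theta=0$. Taking Laplace transforms, or generating functions, we get $\hat g'_j\hat f=\hat f'_j\hat g$ for each component $j$. For some $j$ the two holomorphic coefficients do not both vanish identically. Hence $\hat f$ and $\hat g$ are pointwise linearly dependent, so $f*g^{\top}=g*f^{\top}$. Since $H$ is a Hankel operator, it follows that $\langle f,Hg\rangle=\langle g,Hf\rangle$. But $T(f,g)=0$ implies
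$$\langle f,Hg\rangle-\langle g,Hf\rangle=\|f\|^2+\|g\|^2,\tag{2.4}$$
a contradiction. $\square$

The second assertion is needed because variations of $F$ fill only half of the quaternionic directions. For $m=1$, $\bar H$ is the adjoint of $H$ and there is no kernel at all.

**Definition 2.4.** Let $\mathcal V$ be a separable real Fréchet space and $d\in\{0,1,2\}$. A subset of $\mathcal V$ has *codimension at least $4-d$* if it is covered by countably many sets
$$\{v:\ \Phi(v,X)=0\text{ for some }X\}.\tag{2.5}$$
Here $\Phi$ is a $C^1$ map from an open subset of $\mathcal V\times\mathbb R^d$ to $\mathbb R^4$, and $\partial_v\Phi$ is everywhere surjective.

In finite dimensions, such a set has Hausdorff dimension at most $\dim\mathcal V-(4-d)$.

**Lemma 2.5.** *Such a set is meagre. Moreover, let $v_1,v_2,\dots$ have dense real span, and let $c_j$ be independent real random variables with densities. If $\sum c_jv_j$ converges almost surely, then it avoids the set almost surely.*

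*Proof.* Subdivide the domain of $\Phi$ into countably many open pieces, on each of which four fixed $v_j$ give an invertible Jacobian. Let $E$ be their span. In $(v+E)\times\mathbb R^d$ the zero set of $\Phi$ is a $d$-dimensional manifold. So (2.5) meets every translate of $E$ in a null set, and therefore has empty interior. It is an $F_\sigma$ set, hence meagre. The last claim follows from Fubini's theorem. $\square$

**Theorem 2.6.** *Let $F(\cdot,t)\in\mathcal S_+$ depend on a parameter $v\in\mathcal V$, and let $X\in\mathbb R^d$ collect those of the variables $x,t$ that are continuous. Assume that the dependence on $(v,X)$ is $C^1$. Let $\mathcal Z$ be a set of zeros $(v,x,t)$ of $\tau_F$. Suppose that at each of them, for every $\Theta$ in lemma 2.3, some variation of $v$ gives $(\delta F|\Theta)\ne0$. Then the projection of $\mathcal Z$ to $\mathcal V$ has codimension at least $4-d$.*

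*Proof.* Fixing the discrete variables and $\dim\ker T$ splits $\mathcal Z$ into countably many parts. Take a point of one part, and let $T_0$ be the operator there.

Near this point, the Schur complement of the invertible block of $T$ is a $C^1$ family of maps $M:\ker T_0\to\operatorname{coker}T_0$ with $\dim\ker M=\dim\ker T$. At the point itself $M=0$, and $dM$ is the compression of $dT$. Hence $M$ vanishes at all nearby points of the same part.

Choose a non-zero solution $(f',g')$ of (2.2) and a four-dimensional subspace $N\subset\ker T_0$. Pairing $M|_N$ with $(f',g')$ defines a map $\Phi$ with values in $N^*\cong\mathbb R^4$. If $\partial_v\Phi$ were not surjective at our point, some non-zero $(f,g)\in N$ would give $(\delta F|\Theta)=0$ for all variations. This is excluded by hypothesis. Surjectivity persists in a neighbourhood, and countably many such neighbourhoods cover the part. $\square$

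## 3 NLS systems

### 3.1 The equations

Write $f^\pm(x)=f(x\pm1)$, $\mathbb Sf=f^+$ and $f_+(t)=f(t+1)$. The continuous system is (1.1). The semi-discrete system is
$$iq_t+q^+-2q+q^--\epsilon(q^+\bar qq+q\bar qq^-)=0,\tag{3.1}$$
and the fully discrete system is
$$\begin{aligned}&i(q_+-q)+(q^+-q)_+-(q-q^-)-\epsilon(q^+\bar qq)_+-\epsilon q\bar qq^-+(p_+-p)q_++q(\bar p_+-\bar p)=0,\\&p^+-p=-\epsilon q^+\bar q .\end{aligned}\tag{3.2}$$

For (1.1) and (3.1), every $q_0\in\mathcal S$ has a unique maximal solution in $\mathcal S$. It can be continued as long as $\sup_x|q|$ stays bounded. For (3.1) this follows from Picard's theorem in weighted $\ell^1$ spaces. For (1.1) it is the usual local theory [17], applied to $\partial_x^kq$ and $(x+2it\partial_x)^kq$, which uses no conservation law. Both equations are invariant under $q(x)\mapsto q(-x)^{\top}$.

Lattice data are *non-degenerate* if $\Delta=I-\epsilon q\bar q$ is invertible at every site. This property is preserved by (3.1), since with $r=\epsilon\bar q$ we have
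$$i\Delta_t=(q^+r-qr^+)\Delta+\Delta(q^-r-qr^-).$$
In the continuous case we call all data non-degenerate.

### 3.2 Matrix data as Hankel data

Let $S,U,V$ have sizes $n\times n$, $m\times n$ and $n\times m$. Put $\omega(\sigma)=(1+i-\sigma^{-1})/(\sigma-1+i)$, and define $K$ and $\Xi$ by the following table.

| NLS | $d$ | Sylvester equation | $\bar\Xi$ | linear equation |
|---|---|---|---|---|
| continuous | 2 | $SK+K\bar S=VU$ | $e^{-x\bar S+it\bar S^2}$ | $iF_t+F_{xx}=0$ |
| semi-discrete | 1 | $S^{-1}K-K\bar S=VU$ | $\bar S^xe^{it(\bar S+\bar S^{-1}-2I)}$ | $iF_t+F^+-2F+F^-=0$ |
| fully discrete | 0 | $S^{-1}K-K\bar S=VU$ | $\bar S^x\omega(\bar S)^t$ | $F_+=\omega(\mathbb S)F$ |

Here $\omega(\mathbb S)$ is defined by the Laurent series of $\omega$ in $0<|\sigma|<\sqrt2$. Proposition 6.1 of [1] states that
$$q=U(\bar\Xi^{-1}-\epsilon\bar K\Xi K)^{-1}\bar V,\qquad p=\epsilon U\bar\Xi\bar K(\Xi^{-1}-\epsilon K\bar\Xi\bar K)^{-1}V\tag{3.3}$$
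solves the respective system wherever the inverses exist.

Call $S$ *stable* if $\Xi$ is invertible and the eigenvalues of $S$ lie in the open right half-plane, respectively the open unit disc. Then $F=U\bar\Xi\bar V$ belongs to $\mathcal S_+$ and solves the linear equation. Moreover $H_x=\mathcal A\bar\Xi\mathcal C$, where
$$(\mathcal Av)(y)=Ue^{-y\bar S}v,\qquad \mathcal Cf=\int_{z\ge0} e^{-z\bar S}\bar Vf(z)\,dz.$$
On the lattice the exponentials are replaced by $\bar S^y$ and $\bar S^{z+1}$. Since $\bar{\mathcal C}\mathcal A=K$, the solution (3.3) equals $(Q_F,P_F)$, and
$$\tau_F=\det(I-\epsilon\bar\Xi\bar K\Xi K).\tag{3.4}$$

## 4 Solutions of the matrix NLS systems

**Theorem 4.1.** *Let $\epsilon=\pm1$. Every $q_0\in\mathcal S$ determines a solution $F(\cdot,t)\in\mathcal S_+$ of the linear equation, for all $t\in\mathbb R$, or $t\in\mathbb N_0$ in the fully discrete case. It is $C^1$ in $q_0$ and the continuous variables, and $\tau=\tau_F$ has the following properties.*

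*(a) $Q_F(x,0)=q_0(x)$ wherever $\tau(x,0)\ne0$. The function $\tau(\cdot,0)$ has no zeros if and only if $q_0$ is non-degenerate.*

*(b) For (1.1) and (3.1) with non-degenerate $q_0$, the maximal existence interval is the largest open interval around $t=0$ on which $\tau$ has no zeros. On this interval $q=Q_F$.*

*(c) For (3.2), if $\tau$ has no zeros, then $(Q_F,P_F)$ is a solution on $\mathbb Z\times\mathbb N_0$.*

We call $q_0$ *singular* if $\tau$ has a zero. For non-degenerate data of (1.1) or (3.1), this means precisely that the solution blows up at a finite positive or negative time.

### 4.1 Proof of theorem 4.1

**Continuous NLS.** We use the notation of appendix A, at first for the potential $q_0$.

Choose a smooth cut-off $\chi$ that vanishes for $x\le x_*-1$ and equals 1 for $x\ge x_*$. Take $x_*$ so large that the Jost data $\phi^0,A^0,B^0$ of $\chi q_0$ satisfy $\sup|A^0-I|<1/2$. Let $\varphi$ solve $\varphi_x=\mathcal L\varphi$ for the potential $q_0$ and equal $\phi^0(A^0)^{-1}$ for $x\ge x_*$. It is holomorphic in $\operatorname{Re}s>0$, and
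$$\varphi=\psi_2+\psi_1R\quad\text{on }i\mathbb R,\qquad R=B^0(A^0)^{-1}.\tag{4.1}$$

Let $\Gamma$ be an upward oriented contour $\operatorname{Re}s=\gamma(\operatorname{Im}s)$, where $\gamma\ge0$ is smooth and positive precisely on an interval $(-\rho,\rho)$. Let $\mathcal R$ be the region to its right. We choose $\gamma$ so that $\sup|A-I|<1/2$ and $\sup|\tilde A-I|<1/2$ on the closure of $\mathcal R$.

The columns of $(\psi_1,\varphi)$ form a basis of solutions. As $x\to+\infty$, the expression $e^{-sx/2}e_2^{\top}\psi$ tends to $0$ for $\psi=\psi_1$, and to $I$ for both $\psi=\varphi$ and $\psi=\phi A^{-1}$. Hence
$$\phi A^{-1}=\varphi+\psi_1D,\tag{4.2}$$
with $D$ holomorphic in $\mathcal R$ and smooth on $\Gamma$. On the straight parts of $\Gamma$ we have $D=BA^{-1}-R$, which decreases rapidly. Define
$$F(y,t)=\frac1{2\pi i}\int_{i\mathbb R}e^{-sy+is^2t}R\,ds+\frac1{2\pi i}\int_\Gamma e^{-sy+is^2t}D\,ds.\tag{4.3}$$

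This solves the linear equation, and integration by parts shows that it lies in $\mathcal S_+$. It is independent of $\chi$ and $\Gamma$ by Cauchy's theorem, since a change of $\chi$ adds a holomorphic function to $R$ and subtracts it from $D$. The same $\chi$ and $\Gamma$ serve for all nearby data, so (J4) gives the $C^1$ dependence.

Now let $q$ be the maximal solution, and extend $\varphi$ to a solution of both Lax equations. It remains holomorphic in $s$. By (J5), relations (4.1) and (4.2) hold throughout the existence interval with unchanged $R,A,D$.

For $y>0$, multiply (4.2) by $e^{\theta/2-sy}$, subtract $e_2e^{-sy}$, and integrate over $\Gamma$. The left side gives zero by Jordan's lemma. In the term containing $\varphi$, move the contour to $i\mathbb R$ and use (4.1). With (J2) we obtain the Marchenko equations
$$\alpha(y)+F(x+y)+\int_0^\infty\bar\beta(z)F(x+z+y)\,dz=0,\qquad\beta(y)+\epsilon\int_0^\infty\bar\alpha(z)F(x+z+y)\,dz=0.$$
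With operators acting from the right, they give $\alpha(I-\epsilon\bar H_xH_x)=-F(x+\cdot)$. Therefore $q=-\alpha(0)=Q_F$ wherever $\tau\ne0$.

The kernel of $\partial_x(\bar H_xH_x)$ is $-\bar F(x+y)F(x+z)$. Where $\tau\neq0$, it follows that
$$\partial_x\log\tau=-\epsilon\operatorname{tr}\int_0^\infty\alpha(y)\bar F(x+y)\,dy=\operatorname{tr}\bar\beta(0)=\epsilon\int_x^\infty\operatorname{tr}(q\bar q)\,dy .$$
The right side is bounded and $\tau\to1$ at $+\infty$. So $\tau$ has no zeros during the existence interval.

**Semi-discrete NLS.** For $q\in\mathcal S$ put $r=\epsilon\bar q$. The recursion
$$a=a^++s\,b^+r,\qquad b=a^+q+s\,b^+\tag{4.4}$$
has a unique solution in power series $a=\sum a_ls^l$, $b=\sum b_ls^l$ with $(a,b)\to(I,0)$ in the $\ell^1$ norm as $x\to+\infty$. Indeed, each step multiplies this norm by at most $1+|q|$. We have $a_0=I$ and $b_0=q$, and the norm is at most $e^{\|q\|_1}$.

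Define $F$ as the unique sequence, bounded on right half-lines, such that
$$\sum_{l\ge0}F(x+l)\,\bar a_l(x)=q(x).\tag{4.5}$$
It is given by a Neumann series for large $x$, and then recursively. It lies in $\mathcal S_+$ and grows at most exponentially at $-\infty$. The series involved are locally uniformly convergent power series in $q,\bar q$, so $F$ is $C^1$ in $q$.

For $j\in\mathbb Z$, with $a_j=b_j=0$ when $j<0$, put
$$G_j=a_j-\epsilon\sum_{l\ge0}F(x+j+l)\bar b_l,\qquad E_j=b_j-\sum_{l\ge0}F(x+j+l)\bar a_l .$$
For any sequence $F$, substitution of (4.4) gives
$$G_j=G_j^++E_{j-1}^+r,\qquad E_j=G_j^+q+E^+_{j-1},\qquad\text{hence}\quad G_j=G_j^+\Delta+E_jr.\tag{4.6}$$

Equation (4.5) says that $E_0=0$. Thus $\nu=\sup_{j\ge1}\max(|G_j|,|E_j|)$ satisfies $\nu\le(1+|q|)\nu^+$. Since $\nu\to0$ at $+\infty$, it vanishes. The equations $E_j=G_{j+1}=0$, $j\ge0$, give $(I-\epsilon H_x\bar H_x)b=F(x+\cdot)$. So $q=Q_F$ wherever $\tau\ne0$. In addition, (4.6) yields
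$$G_0(x)=\cdots\Delta(x+1)\Delta(x).\tag{4.7}$$

Elements of the kernel at $x-1$ correspond to vector sequences satisfying
$$v_j=\sum_lF(x+j+l)\bar u_l,\qquad u_j=\epsilon\sum_lF(x+j+l)\bar v_l,\qquad j\ge0.$$
If $\tau(x)\ne0$, all these equations except the one for $u_0$ force $u=au_0$ and $v=b\bar u_0$. The remaining equation is $G_0(x)u_0=0$. By descending induction, $\tau$ has no zeros exactly when $q$ is non-degenerate.

Now let $q$ solve (3.1). Its Lax pair [1, appendix E] is
$$\mathcal L=\begin{pmatrix}zI&q\\r&z^{-1}I\end{pmatrix},\qquad\mathcal M=i\begin{pmatrix}(z^2-1)I-qr^-&zq-z^{-1}q^-\\zr^--z^{-1}r&(1-z^{-2})I+rq^-\end{pmatrix},$$
with $\mathcal L_t=\mathcal M^+\mathcal L-\mathcal L\mathcal M$. For $s=z^{-2}$ and $|z|=1$, the block row $N=z^{-x}(a,z^{-1}b)$ solves $N=N^+\mathcal L$. So does $N_t+N\mathcal M-i(z^2-1)N$, which tends to zero at $+\infty$ and therefore vanishes. Its first block gives $a_t=i(aqr^--br^-+s\,br)$.

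Conjugate the coefficients and use two consequences of (4.4), namely $\bar a^-=\bar a+\epsilon s\bar bq^-$ and $\bar a^+(I-rq)=\bar a-\epsilon\bar bq$. This gives
$$\bar a_t=i\big(s\bar a^+(I-rq)+s^{-1}\bar a^--(s+s^{-1})\bar a-\bar a\,rq^-\big).$$
Replace each $s^l$ by a left factor $F(x+l)$, and compare with the time derivative of (4.5). Using (3.1), we find
$$\sum_l(iF_t+F^+-2F+F^-)(x+l)\,\bar a_l(x)=0.$$
By uniqueness in (4.5), $F$ solves the linear equation. Shifts are bounded on exponentially weighted spaces, so
$$F(\cdot,t)=e^{it(\mathbb S+\mathbb S^{-1}-2)}F(\cdot,0).$$
This formula defines $F$ for all $t$.

**The existence interval.** Consider (1.1) or (3.1), with non-degenerate data. Suppose that the solution ends at a finite time $t_1>0$ and that $\tau(\cdot,t_1)$ has no zeros. Then $q=Q_F$ is bounded on $[x_1,\infty)\times[0,t_1)$ for every $x_1$.

Apply the construction also to the solution $q(-x,t)^{\top}$. Its Hankel operator is small for large $x$, uniformly for $0\le t\le t_1$. Hence $q$ is bounded near $x=-\infty$ too. This contradicts the continuation criterion of section 3.1. Negative times are treated in the same way, and (b) follows.

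**Fully discrete NLS.** Define $F(\cdot,0)$ by (4.5) and put $F(\cdot,t)=\omega(\mathbb S)^tF(\cdot,0)$. Part (a) has already been proved. The restriction of $F(\cdot,t)$ to $[x_1+t,\infty)$ depends continuously, in $\ell^1$, on the restriction of $F(\cdot,0)$ to $[x_1,\infty)$.

By the Hahn–Banach theorem, finite sums $\sum C_j\sigma_j^x$ with $0<\sigma_j<1$ are dense in the latter space. For such sums, (2.1) solves (3.2) by section 3.2. Each instance of (3.2) involves finitely many lattice points, so we can pass to the limit. This proves (c). $\square$

## 5 Regularity in the focusing case

**Theorem 5.1.** *Let $\epsilon=-1$. The set of singular data in $\mathcal S$ has codimension at least the number in the following table. For $m\ge2$ it contains a $C^1$ submanifold of that codimension, consisting of non-degenerate data.*

| NLS | continuous | semi-discrete | fully discrete |
|---|---|---|---|
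| codimension | 2 | 3 | 4 |

**Corollary 5.2.** *For the focusing equations (1.1) and (3.1), the solution is global for a residual set of data in $\mathcal S$. It is almost surely global for every random series in $\mathcal S$ as in lemma 2.5. The data with global solutions also form a dense $G_\delta$ set in $H^\sigma(\mathbb R)$ for every $\sigma\ge0$, respectively in $\ell^p(\mathbb Z)$ for $1\le p<\infty$.*

*Proof.* The first two claims follow from lemma 2.5 and theorem 4.1. In $H^\sigma$ and $\ell^p$, local well-posedness shows that the data whose solutions exist on $[-N,N]$ form an open set (see [17] for $H^\sigma$). It is dense because it contains a dense subset of $\mathcal S$. Intersect over $N\in\mathbb N$. $\square$

### 5.1 Variation of the initial data

**Lemma 5.3.** *Let $q_0$ be non-degenerate, let $\tau(x_0,t_0)=0$, and let $\Theta$ be as in lemma 2.3. Then $(\delta F(\cdot,t_0)|\Theta)\ne0$ for some $\delta q_0\in\mathcal S$.*

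*Proof.* We assume that the pairing always vanishes and deduce $\Theta=0$. The functions $f,g,f',g'$ lie in the range of $H$ or $H^{\top}$, up to conjugation. They therefore decrease rapidly, and are smooth in the continuous case.

**Continuous NLS.** Here $t_0\ne0$ by theorem 4.1(a). By (2.3), the transform $\hat\Theta(s)=\int e^{-sy}\Theta(y)\,dy$ has the following property: $e^{sx_0}\hat\Theta$ is bounded and $O(|s|^{-2})$ for $\operatorname{Re}s\ge0$.

Take $\delta q_0$ with compact support in $x<x_*-1$. Then $R$ does not vary, and neither do $\psi_1$ and $\varphi$ for $x\ge x_*$. We have $\tilde\phi\phi=0$ and $(\tilde\phi\,\delta\phi)_x=\tilde\phi\,\delta\mathcal U\,\phi$. Varying (4.2) at $x=x_*$ and multiplying by $\tilde\phi$ gives
$$\delta D=\tilde A^{-1}\int\tilde\phi\,\delta\mathcal U\,\phi\,dx\ A^{-1}.$$
Consequently $\operatorname{Re}\int\operatorname{tr}(\delta\mathcal U\,W)\,dx=0$, where
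$$W(x)=\frac1{2\pi i}\int_\Gamma w(x,s)\,ds,\qquad w=e^{is^2t_0+sx}\,\mu A^{-1}\hat\Theta\tilde A^{-1}\tilde\mu .$$
With $\sharp$ as in appendix A, this says that $\int\operatorname{tr}(\delta\mathcal U(W+W^\sharp))\,dx=0$. Testing with both $\delta q_0$ and $i\delta q_0$ shows that
$$[J,W+W^\sharp]=0\qquad\text{for }x<x_*-1 .$$

Now define
$$Y(x,z)=\frac1{2\pi i}\int_\Gamma\frac{w(x,s)}{s-z}\,ds,\qquad Z(x,z)=Y(x,z)-Y(x,-\bar z)^\sharp .$$
Since $w_x=[\mathcal L(s),w]$, we have $Y_x=[\mathcal L(z),Y]-\frac12[J,W]$. Hence, for $x<x_*-1$,
$$Z_x=[\mathcal L(z),Z]-\tfrac12[J,W+W^\sharp]=[\mathcal L(z),Z].$$

Let $z\in i(-\rho,\rho)$. Then $Z\to0$ as $x\to-\infty$. This follows from (J1), using dominated convergence on the curved part of $\Gamma$ and the Riemann–Lebesgue lemma on the straight parts. For imaginary $z$, the fundamental matrix of $\mathcal L(z)$ and its inverse are bounded. So $Z(x,z)=0$ for $x<x_*-1$.

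Fix such an $x$. By analyticity, $Z$ vanishes throughout $|\operatorname{Re}z|<\gamma(\operatorname{Im}z)$. The Plemelj formula on the curved part of $\Gamma$, followed by analytic continuation, gives $Z=-w$ in $\mathcal R$.

The Cauchy integrals are bounded on a vertical line $\operatorname{Re}z=\rho_1$ with $\rho_1$ large. On that line $A$, $\tilde A$, $e_2^{\top}\mu$ and $\tilde\mu e_1$ are close to $I$. Therefore
$$|\hat\Theta(z)|\le C\,e^{2t_0\rho_1\operatorname{Im}z}\qquad(\operatorname{Re}z=\rho_1).$$
But if a bounded holomorphic function on a half-plane is non-zero, the logarithm of its modulus is Poisson integrable on the boundary [18, chapter II]. Exponential decay in one direction violates this. Hence $\Theta=0$.

**Semi-discrete and fully discrete NLS.** Moving the linear propagator onto $\Theta$, we can write the pairing as $(\delta F(\cdot,0)|\tilde\Theta)$.

In the semi-discrete case $\tilde\Theta=e^{it_0(\mathbb S+\mathbb S^{-1}-2)}\Theta$, and the convolution kernel is bounded by $|t_0|^{|y|}/|y|!$. In the fully discrete case, the generating function of $\tilde\Theta$ is that of $\Theta$ times $\omega^{t_0}$. In both cases $\tilde\Theta$ is bounded, decays faster than any exponential at $-\infty$, and vanishes only if $\Theta=0$.

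Put $g_j=\sup_x|G_{-j}|$ and $h_j=\sup_x|E_{-j}|$ for $j\ge0$. We know that $h_0=0$ and $g_0\le C$. The second equation in (4.6) gives $h_{j+1}\le h_j+Cg_j$. For $j\ge1$ we have $G_{-j}\to0$ at $+\infty$, so the third gives $g_j\le Ch_j$. Thus $g_j+h_j\le C^{j+1}$, after enlarging $C$.

Let $\delta q$ be supported at one site $x$, and let $\delta'$ denote variation at fixed $F$. The variations of $G_j,E_j$ vanish to the right of $x$. At $x$ they are
$$\delta'G_j=E^+_{j-1}\delta r,\qquad\delta'E_j=G_j^+\delta q,$$
and to the left of $x$ they obey (4.6). Each step lowers the index by at most one, so $|\delta'E_0(y)|\le C^{x-y+1}|\delta q|$ for $y\le x$, with a larger $C$. The full variation of $E_0=0$ reads
$$\sum_l\delta F(y+l)\bar a_l(y)=\delta'E_0(y).$$
By descending induction, $\delta F(y)=0$ for $y>x$, and
$$\delta F(x)=G_0(x+1)\,\delta q,\qquad|\delta F(y)|\le C^{x-y+1}|\delta q|\quad(y<x),$$
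with constants independent of $x$ and $y$.

By (4.7) and non-degeneracy, $G_0^{-1}$ is uniformly bounded. The vanishing of the pairing for all $\delta q$ therefore implies, for some $C_1\ge1$,
$$|\tilde\Theta(x)|\le\sum_{j\ge1}C_1^{\,j}|\tilde\Theta(x-j)|.$$
The finite number $\sup_x(3C_1)^{-x}|\tilde\Theta(x)|$ is then at most half of itself. So $\tilde\Theta=0$. $\square$

### 5.2 Proof of the lower bounds in theorem 5.1

By lemma 5.3, theorem 2.6 applies to all zeros of $\tau$ with non-degenerate $q_0$. The values $d=2,1,0$ give the table.

It remains to consider lattice data for which $I+q_0\bar q_0$ is singular at a site $x_1$. Take the Hankel datum equal to $q_0(x_1)$ at site 1 and zero elsewhere. Then $\tau_F(0)=\det(I+q_0\bar q_0)(x_1)$. The function $\Theta$ is supported at site 1, where $\delta F$ is arbitrary. By lemma 2.3 and theorem 2.6, these data have codimension at least four. $\square$

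### 5.3 Regularity of matrix solitons

A statement about generic data in $\mathcal S$ says nothing about a given finite-dimensional family. The next result gives a quantitative form of the genericity claim in [1].

**Proposition 5.4.** *Let $\epsilon=-1$, and let $S=\operatorname{diag}(s_1,\dots,s_n)$ be stable. The pairs $(U,V)\in\mathbb R^{4mn}$ for which (3.4) has a zero form a set of Hausdorff dimension at most $4mn-(4-d)$.*

*Proof.* Let $u_j$ be the columns of $U$, $v_j^{\top}$ the rows of $V$, and $\xi_j$ the diagonal entries of $\Xi$. Then $F=\sum_j\bar\xi_ju_j\bar v_j^{\top}$. At a zero of $\tau$, pass to a minimal sub-sum whose determinant also vanishes there. There are finitely many sub-sums, so it suffices to check the hypothesis of theorem 2.6 at such minimal zeros.

Write $f_j$ for the transform of $f$ at $\bar s_j$, and likewise for the other functions. With non-zero constants $c_j$ we have
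$$\langle g',Hf\rangle=\sum_jc_j(g_j'^{\top}u_j)(\bar v_j^{\top}f_j).$$
The numbers $g_j'^{\top}u_j$ and $f_j'^{\top}u_j$ cannot both vanish. Otherwise (2.2) would still hold after deleting the $j$-th term, contrary to minimality.

If the pairing vanished for all variations of $V$, then $(g_j'^{\top}u_j)f_j=(f_j'^{\top}u_j)g_j$ for all $j$. Each pair $f_j,g_j$ would be linearly dependent, giving $\langle f,Hg\rangle=\langle g,Hf\rangle$. This contradicts (2.4). $\square$

## 6 Singular solutions

**Example 6.1.** Let $m=n=2$. For larger $m$, pad $U$ and $V$ with zeros. Take
$$S=\operatorname{diag}(\tfrac12,\tfrac13),\qquad U=I,\qquad K=\begin{pmatrix}\zeta&1\\\epsilon c&0\end{pmatrix},\qquad c\ne0,$$
and define $V$ by the Sylvester equation. Formula (3.4) gives
$$\tau=|1-\lambda|^2-\epsilon|\zeta\xi_1|^2,\qquad\lambda=c\,\bar\xi_1\xi_2.\tag{6.1}$$

For continuous time take $c=-1$. Then $\lambda(0,t)$ rotates on the unit circle at constant non-zero speed, and we let $t_0>0$ be the first time it reaches 1. For discrete time take $t_0=1$ and $c^{-1}=\omega(\frac12)\overline{\omega(\frac13)}=6(5-i)/13$. In all cases $\lambda(0,t_0)=1$, and $\lambda(x,0)$ is never a positive number.

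Suppose that $\tau(\cdot,0)$ has no zeros. Since $K$ is invertible, (3.3) decays exponentially at both ends, so $q_0=q(\cdot,0)\in\mathcal S$. By lemma 2.2, the Hankel datum of $q_0$ equals $U\bar\Xi\bar V$ at $t=0$, and so $q_0$ is non-degenerate. The two data then agree for all $t$, by uniqueness for the linear equation among functions of exponential growth. (In the continuous case, pair with Gaussian solutions of the adjoint equation.) Thus (6.1) is the function $\tau$ of theorem 4.1. $\square$

### 6.1 Sharpness in theorem 5.1

Take $\epsilon=-1$ and $\zeta=0$ in the example. Then $\tau(\cdot,0)$ has no zeros, and
$$I+\bar\Xi\bar K\Xi K=\operatorname{diag}(1-\lambda,\,1-\bar\lambda).$$
At $(x,t)=(0,t_0)$ the kernel of $T$ has real dimension four. In the proof of theorem 2.6 we therefore have $N=\ker T_0$. If $\Phi=0$, then $M$ is not surjective, so every nearby zero of $\Phi$ is a zero of $\tau$.

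Let $X_0$ be the value of the continuous variables at this point. Nearby, $|1-\lambda|\ge|X-X_0|/C$. It follows that $\|T^{-1}\|$, and hence $\|M^{-1}\|$, is at most $C/|X-X_0|$. So $|\Phi(q_0,X)|\ge|X-X_0|/C$, and $\partial_X\Phi$ is injective.

Use $d$ components of $\Phi=0$ to solve for $X$ as a $C^1$ function of the initial datum. Since $\partial_{q_0}\Phi$ is surjective, the remaining $4-d$ equations have independent differentials. They define a submanifold of singular data of codimension $4-d$. Non-degeneracy is an open condition, so the proof of theorem 5.1 is complete. $\square$

### 6.2 The defocusing equation

**Proposition 6.2.** *For $\epsilon=1$ and $m\ge2$, the solution of (1.1) blows up in finite time for all data in a non-empty open subset of $\mathcal S$.*

*Proof.* Take $\zeta=1/2$ in example 6.1. Then
$$\tau(x,0)=(1+e^{-5x/6})^2-\tfrac14e^{-x}>0,\qquad\tau(0,t_0)=-\tfrac14 .$$
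The function $\tau$ is real and continuous in $q_0$. So for all nearby data, $\tau(0,\cdot)$ changes sign in $(0,t_0)$. Apply theorem 4.1(b). $\square$

## 7 Conclusions

For $m\ge2$ the focusing sign does not exclude singularities, but a singularity requires four independent real conditions. Each continuous independent variable can absorb one of them, which explains the codimensions 2, 3 and 4. With the defocusing sign the determinant can change sign, and blow-up is stable.

Some questions remain. We do not know whether the global data form an open set, or whether an almost sure statement holds for data without rapid decay. The fully discrete solutions are constructed forward in time and decrease rapidly as $x\to+\infty$, but we have not proved that they decay as $x\to-\infty$. The long-time behaviour of the generic global solutions is also not addressed here.

## Appendix A: Jost solutions

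Let $e_1,e_2$ be the block columns of $I_{2m}$. Put $J=\operatorname{diag}(I,-I)$, $\theta=-sx+is^2t$, and
$$\mathcal U=\begin{pmatrix}0&q\\\epsilon\bar q&0\end{pmatrix},\qquad\mathcal L(s)=-\frac s2J+\mathcal U,\qquad\Sigma=\begin{pmatrix}0&I\\\epsilon I&0\end{pmatrix},\qquad W^\sharp=\Sigma\bar W\Sigma^{-1}.$$
Then $\mathcal U^\sharp=\mathcal U$, $J^\sharp=-J$ and $\mathcal L(s)^\sharp=\mathcal L(-\bar s)$. The following facts hold for every $q\in\mathcal S$.

**(J1)** The equation $\psi_x=\mathcal L\psi$ has solutions $\psi_1=e^{-sx/2}\mu_1$, $\psi_2=e^{sx/2}\mu_2$ and $\phi=e^{sx/2}\mu$. The equation $\tilde\phi_x=-\tilde\phi\mathcal L$ has a solution $\tilde\phi=e^{sx/2}\tilde\mu$. They are normalised by
$$\mu_j\to e_j\quad(x\to+\infty),\qquad\mu\to e_2,\quad\tilde\mu\to e_1^{\top}\quad(x\to-\infty),$$
uniformly in $s$. Here $\operatorname{Re}s\le0$ for $\mu_2$, and $\operatorname{Re}s\ge0$ for the others. These functions are bounded, holomorphic in the open half-plane and smooth up to its boundary. For large $s$ they differ from the stated limits by $O(1/s)$.

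**(J2)** There are kernels $\alpha,\beta$, smooth and rapidly decreasing in $y\ge0$, such that
$$\mu_2=e_2+\int_0^\infty e^{sy}\binom{\alpha}{\beta}dy,\qquad\mu_1=e_1+\int_0^\infty e^{-sy}\binom{\bar\beta}{\epsilon\bar\alpha}dy .$$
Their values at $y=0$ are $\alpha=-q(x)$ and $\beta=\epsilon\int_x^\infty\bar qq$.

**(J3)** The functions $A=\lim_{x\to+\infty}e_2^{\top}\mu$ and $\tilde A=\tilde\phi\psi_1$ are holomorphic in $\operatorname{Re}s>0$, have bounded derivatives up to the boundary, and equal $I+O(1/s)$. Also $|A-I|\le e^{\|q\|_1}-1$. On $i\mathbb R$ we have $\phi=\psi_1B+\psi_2A$, with a Schwartz function $B$.

**(J4)** The dependence on $q\in\mathcal S$ is $C^1$. This holds for $B$ in the Schwartz topology, for $A,\tilde A$ uniformly with all derivatives, and for the Jost solutions locally uniformly with all $s$-derivatives.

**(J5)** If $q$ solves (1.1), then $e^{\theta/2}\mu_1$, $e^{-\theta/2}\mu_2$ and $e^{-\theta/2}\mu$ also solve
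$$\psi_t=\big(iJ(\mathcal U_x-\mathcal U^2)-is\mathcal L\big)\psi.$$

See [2, chapter 4] and [19, part I, chapter I]. Properties (J1)–(J4) follow from the Volterra series, whose terms are iterated integrals of $q$ and $\bar q$. In each seminorm concerned, the $k$-th term is bounded by $C^k/k!$, locally uniformly in $q$. Property (J5) follows from the zero curvature equation and uniqueness of the Jost solutions. Neither commutativity nor any spectral hypothesis is required.

## References

1. A. Dimakis and F. Müller-Hoissen, Solutions of matrix NLS systems and their discretisations: a unified treatment, *Inverse Problems* 26 (2010) 095007; arXiv:1001.0133.
2. M. J. Ablowitz, B. Prinari and A. D. Trubatch, *Discrete and Continuous Nonlinear Schrödinger Systems*, Cambridge University Press, 2004.
3. T. Aktosun, F. Demontis and C. van der Mee, Exact solutions to the focusing nonlinear Schrödinger equation, *Inverse Problems* 23 (2007) 2171.
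4. Y. Li, X. Liu and E. Fan, $L^2$-Sobolev space bijectivity and existence of global solutions for the matrix nonlinear Schrödinger equations, arXiv:2408.14709.
5. A. Doikou, S. J. A. Malham and I. Stylianidis, Grassmannian flows and applications to non-commutative non-local and local integrable systems, arXiv:2004.01789.
6. T. Tsuchida, A refined and unified version of the inverse scattering method for the Ablowitz–Ladik lattice and derivative NLS lattices, arXiv:1206.3210.
7. C.-L. Terng and K. Uhlenbeck, Bäcklund transformations and loop group actions, *Comm. Pure Appl. Math.* 53 (2000) 1.
8. D. Hennig, N. I. Karachalios, D. Mantzavinos, D. Mitsotakis and B. Prinari, Blow-up for the integrable defocusing Ablowitz–Ladik equation, arXiv:2610.02358.
9. F. Genoud, Instability of an integrable nonlocal NLS, arXiv:1612.03139.
10. Y. Rybalko and D. Shepelsky, Global conservative solutions of the nonlocal NLS equation beyond blow-up, arXiv:2209.11261.
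11. S. Masaki, Global existence and large-time behavior of solutions to cubic nonlinear Schrödinger systems without coercive conserved quantity, arXiv:2412.00413.
12. S. Masaki, J. Segata and K. Uriya, Non-polynomial conserved quantities for ODE systems and its application to the long-time behavior of solutions to cubic NLS systems, arXiv:2501.13398.
13. X. Zhou, Direct and inverse scattering transforms with arbitrary spectral singularities, *Comm. Pure Appl. Math.* 42 (1989) 895.
14. F. Zhang, Quaternions and matrices of quaternions, *Linear Algebra Appl.* 251 (1997) 21.
15. D. J. Kaup, Closure of the squared Zakharov–Shabat eigenstates, *J. Math. Anal. Appl.* 54 (1976) 849.
16. B.-Y. Zhang, Unique continuation properties of the nonlinear Schrödinger equation, *Proc. Roy. Soc. Edinburgh A* 127 (1997) 191.
17. T. Cazenave, *Semilinear Schrödinger Equations*, American Mathematical Society, 2003.
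18. J. B. Garnett, *Bounded Analytic Functions*, Academic Press, 1981.
19. L. D. Faddeev and L. A. Takhtajan, *Hamiltonian Methods in the Theory of Solitons*, Springer, 1987.
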